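\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cF}{\mathcal F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}{\underline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RG}{R\varGamma_G}
\newcommand{\ZG}{\bZ\varGamma_G}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}

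\begin{document}

\title{Tight Complexes over the Orbit Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hambleton and Yal\c{c}\i n determined when a finite free homology sphere
over the orbit category of a finite group is chain homotopy equivalent to a
complex whose chain dimensions equal its homological dimensions. We give a
short, self-contained proof of their theorem, which works over every
commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$. In the unit sphere of an orthogonal
$G$-representation, the dimension of each fixed set can be read off from its
homology. The same is true in the \emph{homotopy representations} of tom
Dieck \cite[II.10.1]{tD}. It usually fails for chain complexes constructed
algebraically over the orbit category $\varGamma_G=\Or_\cF G$ of a family
$\cF$ of subgroups: the value $\CC(H)$ at a subgroup $H$ may have the
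homology of a sphere of dimension $\un n(H)$, and still have chains in much
higher degrees. One calls $\CC$ \emph{tight} if its chain dimension function
$\Dim\CC$ equals $\un n$.

Hambleton and Yal\c{c}\i n \cite{HY} found three homological conditions
which decide whether $\CC$ can be made tight. A complex satisfying them is an
\emph{algebraic homotopy representation} (see Definition~\ref{def:rep}). Our
purpose is to give a simpler proof of their main theorem, in the following
form.

\begin{thma}
Fix a finite group $G$ and a family $\cF$ of its subgroups, and assume that
\begin{enumerate}
\item $R$ is a non-zero commutative ring with unit,
\item $\un n$ is an integer-valued function on the subgroups of $G$,
constant on conjugacy classes and equal to $-1$ outside $\cF$, and
\item $\CC$ is a finite free $R$-homology $\un n$-sphere over $\RG$.
\end{enumerate}
The chain homotopy class of $\CC$ contains a finite free complex $\DD$ with
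$\Dim\DD=\un n$ exactly when $\CC$ is an algebraic homotopy representation.
\end{thma}

For a principal ideal domain $R$, this is \cite[Theorem A]{HY}; it is
restated in that generality in the recent survey \cite[\S 6]{survey}.
Together with a realization theorem of Hambleton, Pamuk and Yal\c{c}\i n
\cite{HPY}, it yields the following result \cite[Corollary B]{HY}, which is
used in \cite{HY2} to construct actions with rank one isotropy.

\begin{thmb}
Suppose that $\un n\geq 3$ on $\cF$. Every finite free algebraic homotopy
representation over $\ZG$ with homological dimension function $\un n$ is
chain homotopy equivalent to the cellular chain complex of a finite
$G$-CW-complex whose isotropy groups lie in $\cF$.
\end{thmb}

The proof of Theorem A in \cite{HY}, the only earlier one known to us,
treats the maximal subgroups in $\cF$ first and then descends through the
family. At each stage it cuts out an isotypic subquotient, shortens it using
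\cite[Lemma 8.6, Proposition 8.7]{HPY}, and reassembles the complex by a
pullback and a pushout. The homology vanishing needed for this comes from a
Mayer--Vietoris induction over sums of subcomplexes. Another Mayer--Vietoris
argument shows that the three conditions are necessary.

We work instead with basis elements, or \emph{cells}. Necessity follows by
noting which cells occur in a fundamental cycle. For sufficiency, take a
complex in the homotopy class for which the sum of the dimensions of the
cells is least. If it is not tight, let $H$ be a maximal subgroup at which
tightness fails, and let $M\geq H$ be maximal with $\un n(M)=\un n(H)$. The
main point is to sort the cells $x$ by the intersection $G_x\cap M$, rather
than by the stabilizer $G_x$. One filtration then shows that the top cells
fixed by $H$ lie in a contractible direct summand. They can be cancelled or
traded for cells of lower dimension, which contradicts minimality.

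Several ingredients are borrowed. The subgroups $H$ and $M$, and the plan of
studying the top boundary map on the cells with stabilizer $H$, come from
\cite[\S 3]{HY}. The removal of top-dimensional free modules is modelled on
\cite[\S 8]{HPY} and on Whitehead's cell trading (see \cite[\S 7]{Cohen}).
Filtrations by orbit type and the functors $S_H$ and $E_H$ are standard
\cite[\S 9]{Lueck}, and the averaging formula is that of Higman's criterion
\cite{Higman}. Geometric forms of the necessary conditions are in
\cite[II.10.12--13]{tD}. Our proof of Theorem A quotes no result from these
sources and uses only elementary algebra.

The paper is organized as follows. Section~\ref{sec:rep} contains the
definitions and the proof that the conditions in Theorem A are necessary. In
Section~\ref{sec:proof} we show that they are sufficient, and deduce
Corollary B. The Borel--Smith conditions, which are a separate topic of
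\cite{HY}, are not discussed here.

\section{Algebraic homotopy representations}\label{sec:rep}

Throughout, $R\neq0$ is a commutative ring with unit, and $\cF$ is a
non-empty set of subgroups of $G$, closed under conjugation and passage to
subgroups. The category $\varGamma_G$ consists of the $G$-sets $G/K$, for
$K\in\cF$, and the $G$-maps between them. An \emph{$\RG$-module} is a
contravariant functor from $\varGamma_G$ to $R$-modules. The finitely
generated \emph{free} modules are the functors
$R[X^?]\colon G/K\mapsto R[X^K]$, where $X$ is a finite $G$-set with
stabilizers in $\cF$. By the Yoneda lemma, a map $R[X^?]\to R[Y^?]$ is the
same as an $RG$-map $R[X]\to R[Y]$ sending each $x\in X$ into $R[Y^{G_x}]$.

A \emph{finite free complex} $\CC$ is a bounded chain complex of such
modules, zero in negative degrees. We write $\CC_i=R[X_i^?]$ and call the
elements of $X_i$ the \emph{$i$-cells}. By the description of maps above,
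\[
G_y\geq G_x\quad\text{whenever the cell $y$ occurs in $\bd x$.}\tag{$*$}
\]
For any $K\leq G$, the cells fixed by $K$ therefore span a subcomplex
$\CC(K)$ of $\CC(1)$. It is the value of $\CC$ at $G/K$ if $K\in\cF$, and
zero otherwise. Clearly $\CC(K)\cap\CC(L)=\CC(\la K,L\ra)$. We set
$(\Dim\CC)(K)=\dim\CC(K)$, the largest dimension of a cell fixed by $K$, or
$-1$ if there is none.

An \emph{augmentation} is a map $\varepsilon\colon\CC_0\to\un R$ to the
constant functor, with $\varepsilon\bd=0$. Adjoining $\un R$ in degree $-1$
defines \emph{reduced} cycles and homology. Let $\un n$ be as in Theorem A.
We call $\CC$ an \emph{$R$-homology $\un n$-sphere} if, for some
augmentation and all $K\in\cF$, the reduced homology of $\CC(K)$ is $R$ in
degree $\un n(K)$ and zero in other degrees. The ordinary homology of
$\CC(K)$ is then that of $S^{\un n(K)}$, where $S^{-1}=\emptyset$. In
particular it is free over $R$, and $\Dim\CC\geq\un n$. The complex is
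\emph{tight} if $\Dim\CC=\un n$.

\begin{remark}
In \cite{HY} the augmentation must also be onto at each $K$ with
$\CC(K)\neq0$. We do not need this assumption. It holds automatically when
$\CC$ is tight, so Theorem A covers both conventions.
\end{remark}

\begin{definition}[{\cite[Definition 2.8]{HY}}]\label{def:rep}
A finite free $R$-homology $\un n$-sphere $\CC$ is an \emph{algebraic
homotopy representation} if the following hold for $H,K,L\in\cF$.
\begin{enumerate}
\item If $H\leq K$, then $\un n(H)\geq\un n(K)$.
\item If $H\leq K$ and $\un n(H)=\un n(K)$, then the inclusion
$\CC(K)\to\CC(H)$ is a homology isomorphism.
\item If $H\leq K\cap L$ and $\un n(H)=\un n(K)=\un n(L)\geq0$, then
$\la K,L\ra\in\cF$ and $\un n(\la K,L\ra)=\un n(H)$.
\end{enumerate}
\end{definition}

Condition (ii) is stated in \cite{HY} for all $G$-maps $G/H\to G/K$. This is
equivalent, since such a map induces an isomorphism
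$\CC(K)\cong\CC(gKg^{-1})$ followed by an inclusion into $\CC(H)$. An
augmentation can be pulled back along a chain homotopy equivalence without
changing the reduced homology. Hence being an $R$-homology $\un n$-sphere,
and being an algebraic homotopy representation, depend only on the chain
homotopy class.

We will use the following familiar fact in both directions of the proof.

\begin{lemma}\label{lem:split}
Let $\bA$ be a bounded below complex of projective $R$-modules with
projective homology. Then the cycles $Z_i$ and the boundaries $B_i$ are
direct summands of $\bA_i$, for all $i$.
\end{lemma}

\begin{proof}
Use induction on $i$, starting where $\bA_i=0$. Suppose that $Z_i$ is a
summand of $\bA_i$. Since $Z_i\to H_i(\bA)$ splits, so is $B_i$. Thus $B_i$
is projective, $\bA_{i+1}\to B_i$ splits, and $Z_{i+1}$ is a summand of
$\bA_{i+1}$.
\end{proof}

By homotopy invariance, the next proposition gives one direction of
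Theorem A.

\begin{proposition}\label{prop:nec}
A tight finite free $R$-homology $\un n$-sphere $\CC$ is an algebraic
homotopy representation.
\end{proposition}

\begin{proof}
Condition (i) holds because $\CC(K)\subseteq\CC(H)$ for $H\leq K$. Suppose
that $H\leq K$ and $\un n(H)=\un n(K)=n$. If $n=-1$, both complexes are zero,
so assume $n\geq0$. As there are no $(n+1)$-cells in $\CC(H)$, the reduced
homology modules of $\CC(K)$ and $\CC(H)$ are their modules of reduced
$n$-cycles $Z(K)\subseteq Z(H)$. By Lemma~\ref{lem:split}, $Z(K)$ is a
summand of $\CC_n(K)$, hence of $\CC_n(H)$, hence of $Z(H)$. Both modules are
free of rank one, so $Z(K)=Z(H)$. The inclusion is thus an isomorphism on
reduced homology, and so on homology. This proves (ii).

In the situation of (iii), the non-zero module $Z(K)=Z(H)=Z(L)$ lies in
$\CC_n(K)\cap\CC_n(L)=\CC_n(\la K,L\ra)$. Hence $\la K,L\ra$ fixes an
$n$-cell. It therefore belongs to $\cF$, and
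$\un n(\la K,L\ra)=\dim\CC(\la K,L\ra)=n$.
\end{proof}

\section{The proof of Theorem A}\label{sec:proof}

Define the \emph{weight} of a finite free complex to be the non-negative
integer $\sum_i i\cdot\rk_R\CC_i(1)$, the sum of the dimensions of its
cells. The remaining direction of Theorem A follows by applying the next
result to a finite free complex of least weight in the given homotopy class.

\begin{theorem}\label{thm:weight}
A finite free algebraic homotopy representation $\CC$ which is not tight is
chain homotopy equivalent to a finite free complex of smaller weight.
\end{theorem}

\subsection{An acyclic quotient}
For subgroups $K\leq M$ in $\cF$, put
\[
\bA^M_K=\CC(K)\Big/\sum_{K<L\leq M}\CC(L).
\]
This complex has as a basis the cells $x$ with $G_x\cap M=K$.

\begin{lemma}\label{lem:acyclic}
If $\CC$ is an algebraic homotopy representation, $K<M$, and
$\un n(K)=\un n(M)$, then $\bA^M_K$ is acyclic.
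\end{lemma}

\begin{proof}
We fix $M$ and use downward induction on $K$. By condition (ii), the complex
$\CC(K)/\CC(M)$ is acyclic. By $(*)$, its cells $x$ with
$|G_x\cap M|\geq j$ span a subcomplex, for each $j$. The $j$-th quotient of
this finite filtration is the direct sum of the $\bA^M_L$ with $K\leq L<M$
and $|L|=j$. For $L>K$ these summands are acyclic by induction, since
$\un n(L)=\un n(M)$ by condition (i). So the surjection
$\CC(K)/\CC(M)\to\bA^M_K$ has acyclic kernel, and $\bA^M_K$ is acyclic.
\end{proof}

\subsection{The top boundary map}
Now let $\CC$ be as in Theorem~\ref{thm:weight}. Choose $H\in\cF$ maximal
subject to $\dim\CC(H)>\un n(H)$, and write
\[
d=\dim\CC(H),\qquad n=\un n(H),\qquad W=N_G(H)/H.
\]
The complex $S_H\CC=\CC(H)/\sum_{K>H}\CC(K)$ has as a basis the cells with
stabilizer exactly $H$. Let $X$ and $Y$ be the sets of these cells in
dimensions $d$ and $d-1$. The group $W$ acts freely on $X$ and $Y$, and the
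boundary map $\delta\colon R[X]\to R[Y]$ of $S_H\CC$ is $RW$-linear.

\begin{lemma}\label{lem:top}
The set $X$ is non-empty, and $\delta$ has an $R$-linear left inverse. In
particular, $d\geq1$. If $d=1$, then $\coker\delta$ is isomorphic to $0$ or
$R^2$ as an $R$-module.
\end{lemma}

\begin{proof}
Choose $M\in\cF$ maximal subject to $M\geq H$ and $\un n(M)=n$. Suppose that
a cell of dimension $j\geq n$ has stabilizer $K>H$. By the choice of $H$ and
condition (i),
\[
j\leq\dim\CC(K)=\un n(K)\leq n\leq j.
\]
Thus $\un n(K)=n=j\geq0$. Condition (iii), applied to $K$ and $M$, and the
maximality of $M$ now give $K\leq M$.

This has two consequences. Every $d$-cell of $\CC(H)$ lies in $X$, so
$X\neq\emptyset$. Also, the quotient map $\bA^M_H\to S_H\CC$ is an
isomorphism in degrees $\geq n$. Since $d-1\geq n$, we can identify $\delta$
with the top boundary map of $\bA^M_H$.

The complex $\bA^M_H$ equals $\CC(H)$ if $M=H$, and is acyclic by
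Lemma~\ref{lem:acyclic} if $M>H$. In either case its homology is free and
vanishes above degree $n$. So $\delta$ is injective, and its image is an
$R$-direct summand by Lemma~\ref{lem:split}. If $d=1$, then $n\leq0$, and
$\coker\delta=H_0(\bA^M_H)$ is either zero or $H_0(S^0;R)=R^2$.
\end{proof}

\subsection{Trading the top cells}
It remains to turn this splitting over $R$ into a splitting of $\CC$ over
$\RG$.

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Let $\rho$ be an $R$-linear left inverse of $\delta$. Let
$\pi\colon R[X]\to R[X]$ fix one cell from each $W$-orbit and send all other
cells to zero. Since $W$ acts freely, $\sum_{w\in W}w\pi w^{-1}=\id$. Hence
\[
\sigma=\sum_{w\in W}w\pi\rho w^{-1}\colon R[Y]\longrightarrow R[X]
\]
is an $RW$-linear left inverse of $\delta$.

The additive functor $E_H=R[(G/H)^?]\otimes_{RW}-$ takes free $RW$-modules to
free $\RG$-modules. Under $gH\otimes x\mapsto gx$, the modules $F=E_HR[X]$
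and $F'=E_HR[Y]$ are the summands of $\CC_d$ and $\CC_{d-1}$ spanned by the
cells of orbit type $G/H$. Extend $E_H\sigma\colon F'\to F$ by zero on all
other cells, to get a map $r\colon\CC_{d-1}\to F$. For $x\in X$, the
difference $\bd x-\delta x$ involves only cells with stabilizer strictly
containing $H$, by $(*)$, and $r$ kills these. Thus $r\bd x=\sigma\delta x=x$,
and so $r\bd=\id$ on $F$.

It follows that $\bE=(F\to\bd F)$ is a contractible subcomplex of $\CC$, in
degrees $d$ and $d-1$. The maps $r\bd\colon\CC_d\to F$ and
$\bd r\colon\CC_{d-1}\to\bd F$ form a chain retraction onto $\bE$. Therefore
$\CC$ is chain homotopy equivalent to $\CC'=\CC/\bE$. The module
$\CC'_d=\CC_d/F$ is free, and
\[
\CC'_{d-1}\cong\ker r,\qquad \CC'_{d-1}\oplus F\cong\CC_{d-1}.
\]
The other chain modules are unchanged.

If $d\geq2$, add to $\CC'$ the contractible complex $\id\colon F\to F$ in
degrees $d-1$ and $d-2$. The result is a finite free complex, with modules
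$\CC_d/F$, $\CC_{d-1}$ and $\CC_{d-2}\oplus F$ in degrees $d$, $d-1$ and
$d-2$. The cells of $F\neq0$ have moved down two dimensions, so the weight
has dropped.

If $d=1$, it suffices to show that $\CC'_0$ is already free, for then $\CC'$
is a finite free complex of smaller weight. Put
$P=\ker\sigma\cong\coker\delta$. The module $\ker r$ is the direct sum of
$E_HP$ and the free module on the $0$-cells outside $F'$, so we need only
check that $P$ is free over $RW$. By Lemma~\ref{lem:top}, we may assume that
$P\cong R^2$ over $R$. We have $P\oplus(RW)^a\cong(RW)^b$, where $a=|X/W|$
and $b=|Y/W|$, and comparing ranks gives $(b-a)|W|=2$. If $W$ is trivial,
then $P$ is free. Otherwise $|W|=2$ and $b=a+1$. Then $RW$ is commutative and
$P$ is projective of rank one, so its higher exterior powers vanish. Taking
exterior powers over $RW$, we obtain
\[
P\cong{\textstyle\bigwedge^{a+1}}\bigl(P\oplus(RW)^a\bigr)
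\cong{\textstyle\bigwedge^{a+1}}(RW)^{a+1}\cong RW.\qedhere
\]
\end{proof}

Theorem A is now proved. For Corollary B we quote the following realization
theorem, in the form recorded in \cite[\S 3]{HY}.

\begin{theorem}[{\cite[Theorem 8.10]{HPY}}]\label{thm:real}
Let $\DD$ be a finite free $\bZ$-homology $\un n$-sphere over $\ZG$, with
$\un n(K)\geq3$ and $\dim\DD(K)\leq\un n(K)+1$ for each $K\in\cF$. Then
$\DD$ is chain homotopy equivalent over $\ZG$ to the cellular chain complex
of a finite $G$-CW-complex with isotropy in $\cF$.
\end{theorem}

Under the hypotheses of Corollary B, the tight complex $\DD$ provided by
Theorem A meets these requirements, and the corollary follows.

\end{document}
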